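# A short proof of Berman's entropy concavity theorem for plurisubharmonic mean field models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman proved that the entropy of a mean field model with rotation-invariant plurisubharmonic data is concave in the energy, both for finitely many particles and in the macroscopic limit. We give a short, self-contained proof that covers singular interactions and unbounded domains. It uses one integration by parts identity, a counting argument and the intermediate value theorem. It needs no Bergman kernels, no existence theory for $\bar\partial$, no convergence of regularised entropies and no analysis of free energy minimisers.

## 1. Statement and background

### The setting

Fix $a_1,\dots,a_n>0$ and put
$$\delta_\tau z=(\mathrm e^{a_1\tau}z_1,\dots,\mathrm e^{a_n\tau}z_n),\qquad \tau\in\mathbb C,\ z\in\mathbb C^n.$$
The diagonal action on $(\mathbb C^n)^N$ has the same form. A set or function is *invariant* if it is preserved by the rotations $\delta_{i\theta}$, $\theta\in\mathbb R$. These lie in a compact torus, so neighbourhoods of closed invariant sets may be taken invariant. We write psh for plurisubharmonic and $\lambda$ for Lebesgue measure.

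The **Main Assumptions** of [B, §6.1] are as follows.

- $X=\{\phi\le0\}$, where $\phi$ is continuous, invariant and psh on $\mathbb C^n$. The set $X$ may be unbounded.
- $\Psi_0$ and $-V$ are invariant and psh near $X$. The function $W$ is symmetric, and $-W$ is invariant and psh near $X\times X$. All three are finite almost everywhere.
- $\mu_0=\mathrm e^{-\Psi_0}\lambda|_X$ is a probability measure.

Let $\mathcal P$ be the set of compactly supported probability measures on $X$. Put $G(x,y)=\frac12\big(W(x,y)+V(x)+V(y)\big)$ and
$$E(\mu)=\iint G\,d\mu\,d\mu,\qquad \mathcal S(\mu)=-\int\log\frac{d\mu}{d\mu_0}\,d\mu\le 0,$$
with $\mathcal S(\mu)=-\infty$ unless $\mu\ll\mu_0$. The entropy and the free energy are
$$S(e)=\sup\{\mathcal S(\mu):\mu\in\mathcal P,\ E(\mu)=e\},$$
$$F(\beta)=\inf\{\beta E(\mu)-\mathcal S(\mu):\mu\in\mathcal P,\ \mathcal S(\mu)>-\infty\}.$$
*Equivalence of ensembles* holds at $e$ if $S(e)$ is finite and equals $\inf_\beta(\beta e-F(\beta))$. Let $e_{\min}=\inf_{\mathcal P}E$, $e_{\max}=\sup_{\mathcal P}E$ and $e_0=E(\mu_0)$. We shall see that $e_0\in[-\infty,\infty)$ is always defined.

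The kernel $W$ is *weakly positive definite* if $\iint W\,d(\mu-\nu)^{\otimes2}\ge0$ for all $\mu,\nu\in\mathcal P$ for which the integral converges absolutely.

**Theorem** (Berman [B, Theorems 6.7, 6.9 and 7.1]). *Under the Main Assumptions:*

**(a)** *Let $H=\sum_{i,j\le N} b_{ij}W(x_i,x_j)+\sum_{i\le N}c_iV(x_i)$ with $b_{ij},c_i\ge0$. Then $\log\mu_0^{\otimes N}\{H>e\}$ is concave in $e\in\mathbb R$, and finite for $e<\sup H$.*

**(b)** *$S$ is finite, continuous, nonincreasing and concave on $[e_0,e_{\max})\cap\mathbb R$, and equivalence of ensembles holds there.*

**(c)** *If $W$ is weakly positive definite, then $S$ is concave on $\mathbb R$. Moreover, $S$ is finite and equivalence of ensembles holds on $(e_{\min},e_{\max})$.*

For the last sentence of (c), and nowhere else, we use the property
$$\delta_tX\subset\operatorname{int}X\quad\text{for }t<0.\tag{D}$$
Berman uses it too, as a consequence of $\phi$ being a defining function [B, proof of Lemma 6.3]. It holds if $X=\mathbb C^n$ or if $\phi$ is negative somewhere. Without it that sentence can be false; see the Appendix.

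### Earlier work

Eyink and Spohn [ES] proved concavity for $e\le e_0$ when $W$ is continuous and weakly positive definite. Caglioti, Lions, Marchioro and Pulvirenti [CLMP] proved global concavity for point vortices in certain domains by PDE methods.

The only proof of the general theorem that I know is Berman's. Following [BB], it derives (a) from Berndtsson's theorem on the variation of Bergman kernels of pseudoconvex domains [Be2], which rests on Hörmander's $L^2$ theory.

### What is new

The contribution is the proof. I keep Berman's idea of going through finitely many particles, and replace each of the three stages of his argument.

| Stage | In [B] | Here |
|---|---|---|
| Finite $N$ | Berndtsson's Bergman kernel theorem, quoted | The maximum (2) absorbs the domain and the sublevel set into a weight on the whole space, where the identity (1) suffices |
| High energy | The limit theorem of [ES], then two convergence proofs for approximate entropies, using uniform derivative bounds | One regularisation from below, chosen after the two test measures, so no entropy function has to converge |
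| Global concavity | Uniqueness of free energy minimisers, differentiability of $F$, Legendre duality, then regularisation again | The formula $S=\min(S_+,S_-)$ |

Lemma 1 is a case of the complex Prékopa theorem of Berndtsson [Be1] and Cordero-Erausquin [C]. Its proof condenses the local $L^2$ method of [BBN, C, CFM, CK] into one identity. The counting in §4 is the usual method of types [DZ].

Apart from basic measure theory and the law of large numbers, we use only these textbook facts.

- Sums and maxima of psh functions are psh. The radial mollifications of a psh function are smooth, psh and decrease to it. They preserve invariance. A subharmonic function of $\tau$ that depends only on $\operatorname{Re}\tau$ is convex or identically $-\infty$. See [D, Ch. I].
- A distribution annihilated by $\Delta$ plus a first-order operator with smooth coefficients is smooth [R, Theorem 8.12].

## 2. One identity

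**Lemma 1.** *Let $I$ be an open interval and $\Phi(t,z)$ a smooth real function on $I\times\mathbb C^m$. Suppose that $\Phi$ is invariant in $z$, is independent of $t$ for large $|z|$, and satisfies $\Phi\ge|z|^2-R$ for some $R$. If $\Phi(z_0+\bar z_0,z)$ is psh in $(z_0,z)$, then*
$$g(t)=-\log\int_{\mathbb C^m}\mathrm e^{-\Phi(t,z)}\,d\lambda(z)$$
*is convex.*

*Proof.* Subscripts $j,\bar k$ on $\Phi$ denote derivatives in $z_j,\bar z_k$. Thus $0$ and $\bar0$ both denote $\partial/\partial t$. Fix $t$ and work in the complex space $L^2(\nu)$, where $\nu=\mathrm e^{g(t)-\Phi(t,\cdot)}\lambda$ is a probability measure. Differentiating twice gives
$$g''(t)=\int\Phi_{0\bar0}\,d\nu-\|h\|^2,\qquad h=\Phi_0-\int\Phi_0\,d\nu .$$

For $1\le j\le m$ put $D_j=\partial_j-\Phi_j$. Its formal adjoint is $-\bar\partial_j$, and $\bar\partial_kD_j=D_j\bar\partial_k-\Phi_{j\bar k}$. Let $L=\sum_jD_j\bar\partial_j$. For $w\in C_c^\infty(\mathbb C^m)$ and $v_j=\bar\partial_jw$, integration by parts gives
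$$-\langle Lw,h\rangle=\sum_{j\ge1}\int\Phi_{j\bar0}\,v_j\,d\nu$$
and
$$\|Lw\|^2=-\sum_{j,k\ge1}\langle\bar\partial_kD_jv_j,v_k\rangle=\sum_{j,k\ge1}\Big(\int\Phi_{j\bar k}v_j\bar v_k\,d\nu+\langle\bar\partial_kv_j,\bar\partial_jv_k\rangle\Big).$$
Set $v_0=1$. Expanding $\|h-Lw\|^2$, we obtain
$$g''(t)+\|h-Lw\|^2=\int\sum_{j,k=0}^m\Phi_{j\bar k}v_j\bar v_k\,d\nu+\sum_{j,k=1}^m\|\bar\partial_j\bar\partial_kw\|^2.\tag{1}$$
The right side is nonnegative because $\Phi$ is psh. Taking the infimum over $w$ gives $g''(t)\ge-\|f\|^2$, where $f$ is the orthogonal projection of $h$ onto $(LC_c^\infty)^\perp$. It remains to show that $f=0$.

Since $L$ is formally symmetric, $Lf=0$ as a distribution, so $f$ is smooth. For real $\chi\in C_c^\infty$,
$$0=-\langle Lf,\chi^2f\rangle=\|\chi\bar\partial f\|^2+2\langle\chi\bar\partial f,f\bar\partial\chi\rangle .$$
Hence $\|\chi\bar\partial f\|\le2\|f\|\sup|\bar\partial\chi|$. Take $\chi=\chi_1(\cdot/r)$ with $\chi_1=1$ near $0$, and let $r\to\infty$. This shows that $f$ is entire.

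The rotations act unitarily on $L^2(\nu)$, commute with $L$ and fix $h$. Therefore they fix $f$. They multiply the monomial $z^\alpha$ by $\mathrm e^{i\theta\,a\cdot\alpha}$, and $a\cdot\alpha>0$ for $\alpha\ne0$. So $f$ is constant. Since $h$ has mean zero, $\|f\|^2=\langle f,h\rangle=0$. ∎

## 3. Finitely many particles

In this section $\rho$ is continuous, invariant and psh on $\mathbb C^m$, $Y=\{\rho\le0\}$, and $u,\psi$ are invariant and psh near $Y$.

**Proposition 2.** *The function $t\mapsto\int_{Y\cap\{u<t\}}\mathrm e^{-\psi}\,d\lambda$ is log-concave.*

(If the total mass is infinite, use the convention $0\cdot\infty=0$.)

*Proof.* Replace $\rho$ by $\max(\rho,|z|^2-R)$ and $\psi$ by $\max(\psi,-R)$. As $R\to\infty$ the integrals increase to the original ones, and log-concavity passes to the limit. After adding a constant to $\psi$, we may therefore assume that $\rho\ge|z|^2-R$ and $\psi\ge0$.

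Choose $\eta>0$ so that $u$ and $\psi$ are defined, and hence bounded above, on the compact set $\{\rho\le2\eta\}$. Let $t$ range over a bounded open interval. On $\{\rho<2\eta\}$ define
$$\Phi_k(t,z)=\max\big\{\psi(z),\ k+k^2(u(z)-t),\ k^3\rho(z)\big\}.\tag{2}$$
For large $k$ this equals $k^3\rho$ on $\{\eta<\rho<2\eta\}$, so we extend it by $k^3\rho$ to all $z\in\mathbb C^m$. Note that $\Phi_k\ge\rho\ge|z|^2-R$.

The function $\Phi_k$ satisfies every hypothesis of Lemma 1 except smoothness. Its radial mollifications in $(z_0,z)$ satisfy all of them, on slightly smaller intervals. By dominated convergence, $\int\mathrm e^{-\Phi_k}d\lambda$ is log-concave in $t$.

As $k\to\infty$, $\Phi_k$ tends to $\psi$ on $Y\cap\{u<t\}$ and to $+\infty$ elsewhere. Dominated convergence finishes the proof. ∎

We also record that
$$\delta_tz\in Y\quad\text{and}\quad u(0)\le u(\delta_tz)\le u(z)\qquad(z\in Y,\ t\le0).\tag{3}$$
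Indeed, $t\mapsto\rho(\delta_tz)$ is convex and has the finite limit $\rho(0)$ at $-\infty$, so it is nondecreasing. The same argument applies to the mollifications of $u$, and the inequalities pass to $u$ in the limit.

Since $X$ has positive volume, (3) shows that $\mu_0$ charges every neighbourhood of $0$. It also shows that $\sup H=H(0)$ and $e_{\max}=G(0,0)$.

**Proof of (a).** Apply Proposition 2 with
$$\rho=\max_i\phi(x_i),\qquad \psi=\sum_i\Psi_0(x_i),\qquad u=-H,\qquad t=-e.$$
If $e<H(0)$, then $H>e$ near $0$ by lower semicontinuity, so $\mu_0^{\otimes N}\{H>e\}>0$. ∎

## 4. The upper entropy is concave

Define, with $\mu$ ranging over $\mathcal P$,
$$S_+(e)=\sup\{\mathcal S(\mu):E(\mu)\ge e\},\qquad S_-(e)=\sup\{\mathcal S(\mu):E(\mu)\le e\}.$$

**Proposition 3.** *$S_+$ is concave on $\mathbb R$.*

*Proof.* Let $\mu_1,\mu_2\in\mathcal P$ have finite entropy, and let $0<\theta<1$. We prove that
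$$e<\theta E(\mu_1)+(1-\theta)E(\mu_2)\quad\Longrightarrow\quad S_+(e)\ge\theta\mathcal S(\mu_1)+(1-\theta)\mathcal S(\mu_2).\tag{4}$$
This suffices. Indeed, suppose that $e=\theta e_1+(1-\theta)e_2$ with $e_1<e_2$ and $E(\mu_i)\ge e_i$. Apply (4) with $\theta'<\theta$, let $\theta'\uparrow\theta$, and take suprema over $\mu_1,\mu_2$.

To prove (4), choose $K=X\cap\{|z|\le R\}$ containing both supports. Let $G'\le G$ be a radial mollification of $G$ near $K\times K$, with energy $E'\le E$. By monotone convergence we can choose it so that the hypothesis of (4) still holds for $E'$. Pick numbers $t_i<E'(\mu_i)$ and $\varepsilon>0$ with
$$\theta t_1+(1-\theta)t_2=e+\varepsilon .$$
Put
$$E_N(x)=\frac1{N^2}\sum_{j,k=1}^NG'(x_j,x_k),\qquad \sigma_N(t)=\frac1N\log\mu_0^{\otimes N}\{x\in K^N:E_N(x)>t\}.$$
By Proposition 2, $\sigma_N$ is concave. So (4) follows from the two bounds
$$\liminf_N\sigma_N(t_i)\ge\mathcal S(\mu_i),\qquad\limsup_N\sigma_N(e+\varepsilon)\le S_+(e).$$

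*The lower bound.* Write $\mu_i=f\mu_0$ and fix $s<\mathcal S(\mu_i)$. Under $\mu_i^{\otimes N}$, the variable $E_N$ has mean $E'(\mu_i)+O(1/N)$ and variance $O(1/N)$. Also $\frac1N\sum_j\log f(x_j)\to-\mathcal S(\mu_i)$ in probability. Hence the set
$$A_N=\Big\{x\in K^N:\ E_N(x)>t_i,\ \prod_jf(x_j)\le\exp(-Ns)\Big\}$$
satisfies $\mu_i^{\otimes N}(A_N)\to1$. Since $\mu_0^{\otimes N}(A_N)\ge\exp(Ns)\,\mu_i^{\otimes N}(A_N)$, we get $\liminf\sigma_N(t_i)\ge s$.

*The upper bound.* Partition $K$ into finitely many Borel cells $C_1,\dots,C_r$ such that $G'$ oscillates by at most $\varepsilon$ on each $C_j\times C_k$. Discard the $\mu_0$-null cells. To a configuration $x$ in the remaining cells associate the measure
$$\nu_x=\sum_k\frac{\#\{j:x_j\in C_k\}}N\,\mu_0(\,\cdot\mid C_k)\in\mathcal P .$$
There are at most $(N+1)^r$ such measures. If $\nu=f\mu_0$ is one of them, then $\prod_jf(x_j)=\exp(-N\mathcal S(\nu))$ whenever $\nu_x=\nu$. Integrating over these $x$ gives
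$$\mu_0^{\otimes N}\{x:\nu_x=\nu\}\le\exp(N\mathcal S(\nu)).$$
If $E_N(x)>e+\varepsilon$, then $E(\nu_x)\ge E'(\nu_x)\ge e$, so $\mathcal S(\nu_x)\le S_+(e)$. Therefore
$$\sigma_N(e+\varepsilon)\le S_+(e)+\frac rN\log(N+1).\qquad∎$$

## 5. Proof of (b) and (c)

**Lemma 4.** *$S=\min(S_+,S_-)$ on $\mathbb R$.*

*Proof.* We first check that finite entropy implies finite energy. By (a), $\log\mu_0^{\otimes2}\{G>e\}$ is concave. It tends to $-\infty$ as $e\to\infty$, so it does so at least linearly. Thus $M=\iint\exp(cG)\,d\mu_0^{\otimes2}$ is finite for some $c>0$. In particular $e_0\in[-\infty,\infty)$ is defined. For $\mu=f\mu_0\in\mathcal P$, the inequality $pq\le\exp(p)+q\log q$, with $p=cG$ and $q=f\otimes f$, gives
$$cE(\mu)\le M-2\mathcal S(\mu).$$

Now let $\mu_-,\mu_+\in\mathcal P$ have finite entropy. Their average also has finite entropy, and $G$ is bounded below on compact sets. So $G$ is integrable for $(\mu_-+\mu_+)^{\otimes2}$, and $E$ is a polynomial of degree at most two along the segment from $\mu_-$ to $\mu_+$.

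If $E(\mu_-)\le e\le E(\mu_+)$, then some $\mu$ on this segment has $E(\mu)=e$. By concavity of $\mathcal S$, we have $\mathcal S(\mu)\ge\min(\mathcal S(\mu_-),\mathcal S(\mu_+))$. This proves $S\ge\min(S_+,S_-)$. The reverse inequality is trivial. ∎

Since finite entropy implies finite energy, $F(\beta)=\inf_{e'}(\beta e'-S(e'))$. Hence, at a point $e$ where $S$ is finite, $\beta e-F(\beta)\ge S(e)$ for all $\beta$. Equality holds when the line of slope $\beta$ through $(e,S(e))$ lies above $S$. So **equivalence of ensembles holds wherever $S$ has a supporting line.**

**Proof of (b).** The function $S_+$ is concave, nonincreasing and at most $0$. If $e<e_{\max}=G(0,0)$, then $G>e$ near the origin. Conditioning $\mu_0$ on a small ball about $0$ then shows that $S_+(e)>-\infty$. So $S_+$ is finite and continuous on $(-\infty,e_{\max})$, and has a supporting line at each point there.

The measures $\mu^R=\mu_0(\,\cdot\mid |z|\le R)$ satisfy $E(\mu^R)\to e_0$ and $\mathcal S(\mu^R)\to0$ as $R\to\infty$. Hence $S_-=0$ on $(e_0,\infty)$, and Lemma 4 gives $S=S_+$ there.

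Likewise $S_+=0$ on $(-\infty,e_0)$. If $-\infty<e_0<e_{\max}$, continuity gives $S_+(e_0)=0$. This agrees with the value $S(e_0)=\mathcal S(\mu_0)=0$. (For unbounded $X$, [B] admits $\mu_0$ as a competitor at $e_0$. The Appendix shows that compactly supported measures give the same value.)

Thus $S=S_+$ on $[e_0,e_{\max})\cap\mathbb R$. Since $S\le S_+$ everywhere, the supporting lines of $S_+$ at these points also support $S$. ∎

**Proof of (c).** Along the segment between two measures $\mu,\nu\in\mathcal P$ of finite entropy, $E$ has second derivative $\iint W\,d(\mu-\nu)^{\otimes2}\ge0$. So $E$ is convex and $\mathcal S$ is concave along it, and therefore $S_-$ is concave. By Proposition 3 and Lemma 4, $S$ is the minimum of two concave functions. Hence it is concave on $\mathbb R$.

It remains to show that $S_-(e)>-\infty$ for $e>e_{\min}$. Then $S$ is finite on $(e_{\min},e_{\max})$ and has supporting lines there.

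Take $\mu\in\mathcal P$ with $E(\mu)<e$. For real $t$ near $0$ put
$$q(t)=\iint G(\delta_tx,\delta_ty)\,d\mu\,d\mu\in(-\infty,\infty].$$
For each $(x,y)$ the integrand is concave in $t$ or identically $+\infty$. So $q(t)+q(-t)\le2q(0)<\infty$, and $q$ is finite, concave and hence continuous near $0$. Fix $t<0$ with $q(t)<e$.

By (D), the measure $(\delta_t)_*\mu$ has compact support in $\operatorname{int}X$. Convolve it with a radial mollifier of small support. This does not increase the energy, because $G$ is superharmonic in each variable. The result lies in $\mathcal P$ and has bounded density with respect to $\mu_0$, because $\Psi_0$ is locally bounded above. It therefore has finite entropy and energy less than $e$. ∎

## Appendix: three conventions

These remarks concern points that [B] leaves implicit.

**Property (D).** If $\phi$ is negative somewhere, then $\phi(0)<0$ by (3). For $z\in X$, the convex function $t\mapsto\phi(\delta_tz)$ is then negative near $-\infty$ and nonpositive at $0$. So it is negative for all $t<0$, and (D) holds.

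Some such condition is necessary. On $\mathbb C^2$ take
$$\phi=\sum_{k\ge1}k^{-3}\log^+|z_1^kz_2|,\qquad W=0,\qquad V=-|z_1|^2,$$
with a Gaussian prior. Then $X$ contains the line $\{z_2=0\}$, so $e_{\min}=-\infty$. But $|z_1|\le1$ on the rest of $X$, so $S(e)=-\infty$ for $e<-1$.

**Weak positive definiteness.** In [B] this is stated as $\sum c_ic_jW(x_i,x_j)\ge0$ whenever $\sum c_i=0$, and is used through the convexity of $E$. If $W$ is finite, it is bounded on compact subsets of $X\times X$ by (3), and the integral form follows. To see this, apply the condition to $N$ independent samples from each of $\mu$ and $\nu$ with weights $\pm1/N$, take expectations, and let $N\to\infty$. For kernels that are infinite on the diagonal, such as $-\log|x-y|$, the integral form is the meaning of the condition.

**The value $S(e_0)$ for unbounded $X$.** Suppose that $-\infty<e_0<e_{\max}$. We show that $S_-(e_0)=0$ using only measures in $\mathcal P$. Lemma 4 then gives $S(e_0)=0$.

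For $t\le0$ put $\nu_t=(\delta_t)_*\mu_0$ and $g_t(y)=\int G(x,y)\,d\nu_t(x)$. By (3), $\nu_t$ is at most a constant times $\mu_0$, so $g_t\in L^1(\mu_0)$. Applying (3) to the average of $-G(\cdot,y)$ over the closure of the rotation group gives $g_t\ge g_0$ almost everywhere.

Suppose that $g_0=e_0$ almost everywhere. Then $\int g_t\,d\mu_0=\int g_0\,d\nu_t=e_0$. So $g_t=e_0$ almost everywhere, and $E(\nu_t)=e_0$. But $E(\nu_t)\uparrow G(0,0)=e_{\max}$ as $t\to-\infty$, by (3), lower semicontinuity and monotone convergence. This is a contradiction.

Since $g_0$ has mean $e_0$, it follows that $g_0<e_0$ on a bounded set $A$ of positive measure. For small $s>0$, the measure $(1-s)\mu_0+s\,\mu_0(\,\cdot\mid A)$ then has energy less than $e_0$. This remains true when the first $\mu_0$ is replaced by $\mu^R$ with $R$ large. The entropy of the resulting measure in $\mathcal P$ tends to $0$ as $R\to\infty$ and then $s\to0$.

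## References

[B] R. J. Berman, *Ensemble equivalence for mean field models and plurisubharmonicity*, arXiv:2104.09149 (2021).

[BB] R. J. Berman and B. Berndtsson, *Symmetrization of plurisubharmonic and convex functions*, Indiana Univ. Math. J. 63 (2014), 345–365.

[BBN] K. Ball, F. Barthe and A. Naor, *Entropy jumps in the presence of a spectral gap*, Duke Math. J. 119 (2003), 41–63.

[Be1] B. Berndtsson, *Prékopa's theorem and Kiselman's minimum principle for plurisubharmonic functions*, Math. Ann. 312 (1998), 785–792.

[Be2] B. Berndtsson, *Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains*, Ann. Inst. Fourier 56 (2006), 1633–1662.

[C] D. Cordero-Erausquin, *On Berndtsson's generalization of Prékopa's theorem*, Math. Z. 249 (2005), 401–410.

[CFM] D. Cordero-Erausquin, M. Fradelizi and B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004), 410–427.

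[CK] D. Cordero-Erausquin and B. Klartag, *Interpolations, convexity and geometric inequalities*, arXiv:1109.3652.

[CLMP] E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, *A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. Part II*, Comm. Math. Phys. 174 (1995), 229–260.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998, §2.1.

[ES] G. L. Eyink and H. Spohn, *Negative-temperature states and large-scale, long-lived vortices in two-dimensional turbulence*, J. Stat. Phys. 70 (1993), 833–886.

[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
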